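# CONTINUITY OF NONLINEAR STOCHASTIC WAVES: AN EXACT INTEGRAL TEST

Claude

*Autonomous unpublished manuscript*

We study the stochastic wave equation in two and three space dimensions, with Lipschitz coefficients and a Gaussian noise that is white in time and homogeneous in space. Under Dalang's condition the equation has a random field solution. We show that, unless the noise term vanishes identically, this solution has a continuous version if and only if the Gaussian solution of the linear equation has one. The criterion is an integral test for the spectral measure, and it requires no regularity of the covariance. The proof is based on martingale estimates along plane sections of light cones. If the test fails, the coefficients are bounded and the noise coefficient stays away from zero, then the solution is unbounded on every open set.

**1. Introduction and main results.** Let $d\in\{2,3\}$ and consider on $[0,\infty)\times\mathbb R^d$ the equation

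$$\partial_t^2u=\Delta u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=v_0. \tag{1.1}$$

The functions $\sigma$ and $b$ are Lipschitz, and $u_0\in C_b^2$ and $v_0\in C_b^1$ are deterministic. The centered Gaussian noise $\dot W$ has covariance $\delta_0(t-s)\Gamma(x-y)$, where $\Gamma$ is a nonzero, nonnegative, nonnegative definite tempered measure. Its spectral measure $\mu$ is determined by $\int\phi\,d\Gamma=\int\hat\phi\,d\mu$, with $\hat\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)\,dx$. Our standing hypothesis is Dalang's condition

$$\int\frac{\mu(d\xi)}{1+|\xi|^2}<\infty. \tag{1.2}$$

To interpret (1.1), let $\mathcal H$ be the real Hilbert space of all $g\in L^2(\mu)$ with $g(-\xi)=\overline{g(\xi)}$. The noise is a cylindrical Brownian motion $W$ on $\mathcal H$, relative to a filtration satisfying the usual conditions. We identify a finite measure $\nu$ with its Fourier transform, so that $\|\nu\|_{\mathcal H}^2=\int|\hat\nu|^2d\mu$.

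For $r>0$ let $G_r$ be the nonnegative measure with Fourier transform $\sin(r|\xi|)/|\xi|$, and put $G_r=0$ for $r\le0$. For $z=(t,x)$ let $G_{z,s}$ be the translate of $G_{t-s}$ by $x$. Write $u_s=u(s,\cdot)$. A *solution* is a predictable field, with second moments bounded on bounded time intervals, such that for every $z$, almost surely,

$$u(z)=w(z)+\int_0^t\langle\sigma(u_s)G_{z,s},dW_s\rangle+\int_0^tG_{z,s}(b(u_s))\,ds. \tag{1.3}$$

Here $w$ is the free wave with data $(u_0,v_0)$. By Kirchhoff's formula it is bounded and Lipschitz on bounded time intervals. Under (1.2) a solution exists and is unique up to versions (see [4] and Section 4 of [6]). Condition (1.2) is also necessary for existence when $\sigma=1$ and $b=0$.

This paper determines when $u$ has continuous paths. A gap between the conditions for existence and those for continuity appears already in the work of Dalang and Frangos [5]. To describe it, put

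$$\tau(R)=\int_{|\xi|>R}\frac{\mu(d\xi)}{|\xi|^2},$$

so that (1.2) says that $\tau(R)\to0$. Hölder continuity for nonlinear equations was proved by Millet and Sanz-Solé [15] for $d=2$, and by Dalang and Sanz-Solé [7] and Hu, Huang and Nualart [10] for certain classes of covariances in $d=3$. Conus and Dalang [3] treated affine $\sigma$ in all dimensions.

Khoshnevisan and Sanz-Solé [13] showed that the solution of the linear equation is Hölder continuous exactly when $\tau(R)$ decays at least like a negative power of $R$. Theorems on Hölder continuity therefore do not reach noises with slower decay. For such noises we know of no earlier criterion for the nonlinear wave equation. Related work includes that of Foondun, Khoshnevisan and Nualart [9], who linked the continuity of additive equations to that of local times. Chen, Huang, Khoshnevisan and Kim [2] constructed particular noises for which a nonlinear heat equation on $\mathbb R^3$ has unbounded oscillations.

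We call the noise *active* if $\mathrm P(\sigma(u(z))\ne0)>0$ for some $z$. This holds, for instance, if $\sigma(u_0(x))\neq0$ for some $x$. If the noise is not active, then $u$ solves a deterministic equation.

THEOREM 1.1. *If*

$$\int_2^\infty\frac{\sqrt{\tau(R)}}{R\sqrt{\log R}}\,dR<\infty, \tag{1.4}$$

*then $u$ has a version that is continuous on $[0,\infty)\times\mathbb R^d$. Conversely, if the noise is active and $u$ has such a version, then (1.4) holds.*

Under stronger assumptions on the coefficients we can say how continuity fails.

THEOREM 1.2. *Suppose that $\sigma$ and $b$ are bounded, that $\inf|\sigma|>0$, and that (1.4) fails. Then for every $t>0$, almost surely, $u(t,\cdot)$ is essentially unbounded above and below on every nonempty open set.*

Integrals like (1.4) are classical for random Fourier series and stationary Gaussian processes. There they are sufficient for continuity, and necessary under monotonicity assumptions on the spectrum (see [14]). In our setting the positivity of $\Gamma$ takes the place of monotonicity.

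COROLLARY 1.3. *If the noise is active, then $u$ has a continuous version if and only if the Gaussian field $z\mapsto\int_0^t\langle G_{z,s},dW_s\rangle$ has one.*

PROOF. The Gaussian field solves (1.1) with $\sigma=1$, $b=0$ and zero data. Apply Theorem 1.1 to both equations. □

A family of continuous martingales can be chained like a Gaussian process once the quadratic variations of its increments are dominated by a deterministic metric. For this technique see Nishiyama [16] and van der Vaart and van Zanten [17]. In our problem, boundedness of $\sigma(u)$ does not give the required domination, because waves can focus. We show that it is enough to control mean squares of the increments of $u$ over plane sections of light cones. The energy flux identity implies that these mean squares concentrate, and this closes a recursion over scales. For necessity we shift the noise toward a randomly chosen point, as in the rooted measures of multiplicative chaos [11, 12].

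Section 2 rewrites the test and gives examples. Section 3 contains the estimates on light cones, and Section 4 applies them to the solution. The two theorems are proved in Section 5. The argument uses the positivity of $G_r$, and so does not extend to $d\ge4$.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathrm P)$. Constants hidden in $\lesssim$ may depend on $\mu$, on the time horizon $T$ and on the bound $L$ introduced below. They never depend on $p$ or on a scale index.

**2. Examples.** We first put (1.4) in the form that is used in the proofs.

2.1. *The test as a series.* For $k\ge0$ define

$$\varepsilon_k=2^{-16^k},\qquad a(R)^2=\int\frac{\mu(d\xi)}{R^2+|\xi|^2},\qquad a_k=a(1/\varepsilon_k),\qquad S_n=\sum_{k=0}^n4^ka_k.$$

Then $\varepsilon_{k+1}=\varepsilon_k^{16}$, the function $a$ decreases to zero, and $\varepsilon_k\lesssim a_k$ because $\mu\ne0$. By (1.2) we have $\mu(|\xi|\le R)\lesssim R^2$ for $R\ge1$. Hence

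$$\tau(1/\varepsilon_k)\le2a_k^2,\qquad a_{k+1}^2\lesssim\varepsilon_{k+1}+\tau(1/\varepsilon_k). \tag{2.1}$$

The integral of $1/(R\sqrt{\log R})$ over $[1/\varepsilon_k,1/\varepsilon_{k+1}]$ is a constant times $4^k$. So (1.4) is equivalent to $\sup_nS_n<\infty$.

Put $m_k=\tau(1/\varepsilon_k)-\tau(1/\varepsilon_{k+1})$. Since $\sqrt{m_k}\le\sqrt{\tau(1/\varepsilon_k)}\le\sum_{j\ge k}\sqrt{m_j}$, another equivalent condition is $\sum_k4^k\sqrt{m_k}<\infty$. It follows that

$$\int_{|\xi|>3}\frac{\log|\xi|\,(\log\log|\xi|)^q}{|\xi|^2}\,\mu(d\xi)<\infty$$

is necessary for (1.4) when $q=0$. By the Cauchy–Schwarz inequality, it is sufficient when $q>1$.

2.2. *Logarithmic spectral densities.* For $q>0$ let $\mu$ have density

$$\int_0^{1/2}e^{-s|\xi|^2}s^{d/2-2}(\log(1/s))^{d-3-q}\,ds.$$

Then $\Gamma$ is a mixture of Gaussian densities, and the density of $\mu$ is of order $|\xi|^{2-d}(\log|\xi|)^{-q}$ at infinity. Condition (1.2) holds exactly when $q>1$, and then $\tau(R)$ is of order $(\log R)^{1-q}$. A solution with active noise is therefore continuous if and only if $q>2$. This covers the hyperbolic Anderson model $\sigma(u)=u$, $u_0=1$.

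2.3. *Bounded integrands.* Take $d=3$ and $\mu=\delta_0$, so that $W$ is a real Brownian motion. Let $x_1,x_2,\ldots$ be a bounded sequence of distinct points. The measures $G_{(1,x_i),s}$ live on distinct spheres and are mutually singular. We can thus find a Borel function $|H|\le1$ such that $H(s,\cdot)$ equals the $i$th Rademacher function $r_i(s)$ almost everywhere on the $i$th sphere.

The stochastic integrals of $H_sG_{(1,x_i),s}$ are then $\int_0^1(1-s)r_i(s)\,dW_s$. These Gaussian variables are uniformly separated in $L^2$, so they are unbounded by Sudakov's inequality. Even for the smoothest noise, a proof of Theorem 1.1 must use more than a bound on $\sigma(u)$.

**3. Continuous martingales and light cones.** In this section and the next, $d=3$. Thus $G_r$ is $(4\pi r)^{-1}$ times area measure on the sphere of radius $r$. We fix an integer $T\ge1$ and consider only points $z=(t,x)$ with $t\le T$.

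For $\gamma>0$ the function $f_\gamma(v)=\int e^{i\xi\cdot v-\gamma|\xi|^2}\mu(d\xi)$ is a Gaussian smoothing of $\Gamma$. It is therefore even and nonnegative. For every finite complex measure $\nu$,

$$\iint f_\gamma(y'-y)\,\nu(dy)\,\bar\nu(dy')\uparrow\|\nu\|_{\mathcal H}^2\qquad\text{as }\gamma\downarrow0. \tag{3.1}$$

Since $e^{-R|v|}/(4\pi|v|)$ has Fourier transform $(R^2+|\xi|^2)^{-1}$ and $e^2<4\pi$, we also have

$$\frac1{16\pi^2}\int_{|v|<2\eta}\frac{f_\gamma(v)}{|v|}\,dv\le a(1/\eta)^2,\qquad\eta>0. \tag{3.2}$$

We record three consequences.

(a) If $|\nu|\le\nu'$, then $\|\nu\|_{\mathcal H}\le\|\nu'\|_{\mathcal H}$. In particular, $\|VG_{z,s}\|_{\mathcal H}\lesssim\sup|V|$.

(b) If a function $F$ is supported in a ball of radius $2T$, then $\|F\|_{\mathcal H}\lesssim\|F\|_{L^2}$.

(c) We have $\sup_{\xi'}\int e^{-|\xi-\xi'|^2/2}\mu(d\xi)<\infty$. This is (a) applied to a modulated Gaussian density.

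We use the Burkholder–Davis–Gundy inequality in the following form (see [1], combined with Doob's inequality). For a continuous local martingale $M$ starting at zero,

$$\Big\|\sup_s|M_s|\Big\|_p\lesssim\sqrt p\,\big\|\langle M\rangle_\infty^{1/2}\big\|_p,\qquad p\ge2. \tag{3.3}$$

The backward light cone with vertex $z$ is parametrized by $z_y=(t-|y|,x+y)$. For a jointly measurable field $V$, $0<\eta\le t$ and $p\ge2$, define the seminorm

$$N_p(V;z,\eta)=\sup_\Pi\bigg\|\bigg(\int_{\Pi\cap\{|y|<\eta\}}V(z_y)^2\,\frac{dA(y)}{|y|}\bigg)^{1/2}\bigg\|_p.$$

The supremum is over all affine planes $\Pi\subset\mathbb R^3$, and $dA$ is area measure. The image of $dA/|y|$ under $y\mapsto|y|$ is at most $2\pi$ times Lebesgue measure. By Minkowski's inequality,

$$N_p(V;z,\eta)^2\le2\pi\int_0^\eta\sup_{x'}\|V(t-r,x')\|_p^2\,dr. \tag{3.4}$$

The seminorm does not involve $\Gamma$, but it dominates quadratic variations for every $\Gamma$.

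LEMMA 3.1. *For every bounded, jointly measurable field $V$,*

$$\bigg\|\bigg(\int_{t-\eta}^t\|V_sG_{z,s}\|_{\mathcal H}^2\,ds\bigg)^{1/2}\bigg\|_p\le a(1/\eta)\,N_p(V;z,\eta),$$

$$\bigg\|\int_0^tG_{z,s}(|V_s|)\,ds\bigg\|_p\lesssim N_p(V;z,t).$$

PROOF. For $v\ne0$ let $\Pi_v=\{y:|y|=|y-v|\}$. For Borel functions $K\ge0$ we have the coarea identity

$$\int_0^\infty\!\!\iint K(y,y')\,G_r(dy)G_r(dy')\,dr=\frac1{16\pi^2}\int\frac{dv}{|v|}\int_{\Pi_v}K(y,y-v)\,\frac{dA(y)}{|y|}.$$

Indeed, let $K$ be continuous, with compact support away from $\{y=0\}$ and $\{y=y'\}$. Integrate $K/(16\pi^2\delta|y|)$ over the set where $\big||y|^2-|y'|^2\big|<\delta$, and let $\delta\downarrow0$. Polar coordinates give the left side. For fixed $v=y-y'$ the set is a slab of thickness $\delta/|v|$ around $\Pi_v$, which gives the right side. The excluded sets are null for both measures.

In (3.1), take $\nu=V_sG_{z,s}$ and bound the product of the two values of $V$ by the mean of their squares. After integration over $s\in(t-\eta,t)$, the identity bounds the left side of (3.1) by

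$$\frac1{16\pi^2}\int_{|v|<2\eta}\frac{f_\gamma(v)}{|v|}\int_{\Pi_v\cap\{|y|<\eta\}}V(z_y)^2\,\frac{dA(y)}{|y|}\,dv.$$

Take $L^{p/2}$ norms, apply (3.2) and let $\gamma\downarrow0$. This proves the first inequality.

The integral in the second inequality equals $\int_{|y|<t}|V(z_y)|(4\pi|y|)^{-1}dy$. Apply the Cauchy–Schwarz inequality and slice the ball into parallel planes. □

Write $\delta_hV(t,x)=V(t,x+h)-V(t,x)$ and $z+h=(t,x+h)$. The next lemma says that increments of a free wave of finite energy are small on every plane section of a light cone.

LEMMA 3.2. *For all $F\in C_c^\infty(\mathbb R^3)$, $0\le s<t$, $h\in\mathbb R^3$ and planes $\Pi$,*

$$\int_\Pi G_{z_y,s}(\delta_hF)^2\,dA(y)\le8\sqrt{T|h|}\,\|F\|_{L^2}^2.$$

PROOF. Let $\psi(r,\cdot)=G_{r-s}*\delta_hF$. For $r\ge s$ this is the free wave with data $(0,\delta_hF)$ at time $s$. Plancherel's theorem gives

$$\|\psi(r,\cdot)\|_{L^2}\le|h|\,\|F\|_{L^2},\qquad\|\nabla\psi(r,\cdot)\|_{L^2}\le2\|F\|_{L^2}.$$

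The function $g(y)=\psi(z_y)$ is Lipschitz and vanishes for $|y|\ge t-s$. By integration along outward rays, the integral of $\psi(r,\cdot)^2$ over any sphere is at most $2\|\psi(r,\cdot)\|_{L^2}\|\nabla\psi(r,\cdot)\|_{L^2}$. Hence $\|g\|_{L^2}^2\le4T|h|\,\|F\|_{L^2}^2$.

Let $e(r)$ be the integral of $(\partial_r\psi)^2+|\nabla\psi|^2$ over the ball with center $x$ and radius $t-r$. With $\mathbf n$ the outer normal, the wave equation and Green's formula give the flux identity

$$e'(r)=-\int_{|x'-x|=t-r}|\nabla\psi-\mathbf n\,\partial_r\psi|^2\,dA(x').$$

The integrand is $|\nabla g|^2$. Thus $\|\nabla g\|_{L^2}^2=e(s)\le4\|F\|_{L^2}^2$. Integrating along the normals to $\Pi$, we get $\int_\Pi g^2dA\le2\|g\|_{L^2}\|\nabla g\|_{L^2}$, and the lemma follows. □

Now let $H$ be a predictable field with $|H|\le L$. Put

$$X(z)=\int_0^T\langle H_sG_{z,s},dW_s\rangle,\qquad D(z,z')^2=\int_0^T\|H_s(G_{z,s}-G_{z',s})\|_{\mathcal H}^2\,ds,$$

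where we take a jointly measurable version of $X$. Write $D_h(z)=D(z,z+h)$. At a single point, passing from $D_h$ to $\delta_hX$ costs the factor $\sqrt p$ in (3.3). For the seminorm $N_p$, this factor multiplies only a small error.

THEOREM 3.3. *For $p\ge4$ and $|h|\le1$,*

$$N_p(\delta_hX;z,\eta)\lesssim N_p(D_h;z,\eta)+\sqrt p\,|h|^{1/8}.$$

PROOF. Fix $\Pi$ and $h\neq0$, and let $\rho=|h|^{1/4}$. By (a) and (3.3), $\|X(z')\|_p\lesssim\sqrt p$ for all $z'$. By (3.4), the part of $\Pi$ where $|y|<\rho$ therefore contributes at most a constant times $\sqrt{p\rho}=\sqrt p\,|h|^{1/8}$.

Let $\nu$ be the restriction of $dA/|y|$ to $\Pi\cap\{\rho\le|y|<\eta\}$. Define $K_s:\mathcal H\to L^2(\nu)$ by

$$(K_sg)(y)=\langle H_s(G_{z_y+h,s}-G_{z_y,s}),g\rangle.$$

These operators have bounded Hilbert–Schmidt norms, and $\int_0^T\|K_s\|_{\rm HS}^2ds=\int D_h(z_y)^2\nu(dy)$. Consider the $L^2(\nu)$-valued martingale $M_r=\int_0^rK_s\,dW_s$. By the stochastic Fubini theorem, $M_T(y)=\delta_hX(z_y)$ for $\nu$-almost every $y$. (For stochastic calculus in Hilbert spaces see Chapter 4 of [8].)

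We estimate the operator norm of $K_s$. For $g\in L^2(\nu)$ we have $K_s^*g=H_s\Psi$, where

$$\Psi=\int g(y)(G_{z_y+h,s}-G_{z_y,s})\,\nu(dy)$$

is a finite signed measure supported in a ball of radius $2T$. By Lemma 3.2,

$$|\Psi(F)|\lesssim\rho^{-1/2}|h|^{1/4}\|g\|_{L^2(\nu)}\|F\|_{L^2},\qquad F\in C_c^\infty.$$

So $\Psi$ has a density whose $L^2$ norm is $\lesssim|h|^{1/8}\|g\|_{L^2(\nu)}$. Property (b) now gives the deterministic bound $\|K_s\|_{\rm op}\lesssim|h|^{1/8}$.

By Itô's formula,

$$\|M_r\|_{L^2(\nu)}^2=\int_0^r\|K_s\|_{\rm HS}^2\,ds+2\int_0^r\langle K_s^*M_s,dW_s\rangle.$$

Let $m$ be the $L^p$ norm of $\sup_r\|M_r\|_{L^2(\nu)}$, which is finite. Taking $L^{p/2}$ norms and using (3.3), we find

$$m^2\lesssim N_p(D_h;z,\eta)^2+\sqrt p\,|h|^{1/8}m.$$

Solving for $m$ completes the proof. □

We also need to handle smooth integrands.

LEMMA 3.4. *Let $\theta$ be a smooth function on $\mathbb R^3$ with $|\nabla^j\theta|\lesssim\varepsilon_k^{-j}$ for $0\le j\le4$.*

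(i) *If $r=t-s>0$, $\xi\neq0$ and $\omega=\xi/|\xi|$, then*

$$e^{i\xi\cdot x}\,\widehat{\theta G_{z,s}}(\xi)=\frac{\theta(x-r\omega)e^{ir|\xi|}-\theta(x+r\omega)e^{-ir|\xi|}}{2i|\xi|}+O(\varepsilon_k^{-4}|\xi|^{-2}).$$

(ii) *For all $z,z'$ and $\xi$,* $\ |\widehat{\theta G_{z,s}}(\xi)-\widehat{\theta G_{z',s}}(\xi)|\lesssim|z-z'|(|\xi|+\varepsilon_k^{-1})$.

(iii) *If $|z-z'|\le2\varepsilon_{k+1}$, then* $\|\theta(G_{z,s}-G_{z',s})\|_{\mathcal H}+|G_{z,s}(\theta)-G_{z',s}(\theta)|\lesssim a_k$.

PROOF. (i) Let $M_\theta(c,q)$ be the mean of $\theta$ over the circle with center $x+c\omega$ and radius $\sqrt q$ that is orthogonal to $\omega$. The left side equals

$$\frac12\int_{-r}^re^{-ic|\xi|}M_\theta(c,r^2-c^2)\,dc.$$

We have $\partial_cM_\theta=M_{\omega\cdot\nabla\theta}$. If $\Delta'$ is the Laplacian in the directions orthogonal to $\omega$, Green's formula gives $\partial_qM_\theta(c,q)=\frac14\int_0^1M_{\Delta'\theta}(c,vq)\,dv$. So the first two derivatives of $c\mapsto M_\theta(c,r^2-c^2)$ are $O(\varepsilon_k^{-4})$. Two integrations by parts give the claim.

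(ii) The Fourier transform is $(t-s)_+$ times the mean of $e^{-i\xi\cdot y}\theta(y)$ over the sphere with center $x$ and radius $(t-s)_+$. This expression has the stated Lipschitz constant.

(iii) By (i), both transforms are $O(1/|\xi|)$ for $|\xi|>\varepsilon_k^{-4}$. By (2.1), these frequencies contribute $O(a_k)$ to the norm. By (ii) and the growth bound for $\mu$, the other frequencies contribute $O(\varepsilon_{k+1}\varepsilon_k^{-8})=O(a_k)$. For the second term use (ii) with $\xi=0$. □

**4. A bound for the increments of the solution.** In this section we assume that

$$\sigma,\ b\text{ and }w|_{[0,T]\times\mathbb R^3}\text{ are bounded by }L\text{ and are }L\text{-Lipschitz}. \tag{4.1}$$

With $H=\sigma(u)$, we write (1.3) as $u=w+X+B$. Fix a smooth, even probability density $\phi$ supported in the unit ball. For a field $V$ put

$$V^k(s,y)=\int V(s,y+\varepsilon_kh)\,\phi(h)\,dh.$$

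Lemma 3.4 applies to $H_s^k$ and to $b(u)^k_s$. Finally, set

$$p_k=16^{k+3},\qquad\alpha_k=\sum_{j=0}^k16^{j-k}a_j.$$

Then $a_k+16^{-k}\lesssim\alpha_k$ and $\alpha_{k-1}\le16\alpha_k$. Changing the order of summation gives

$$\sum_{k=0}^n4^k\alpha_k\le\tfrac43S_n. \tag{4.2}$$

The following theorem does not require (1.4). It is used for both halves of Theorem 1.1.

THEOREM 4.1. *Assume (4.1) and let $k\ge1$.*

(i) *For all $z$ and $0<\eta\le t$,* $\ N_{p_k}(H-H^k;z,\eta)\lesssim\sqrt\eta\,\alpha_k+16^{-k}$.

(ii) *If $|z-z'|\le2\varepsilon_{k+1}$, then* $\|u(z)-u(z')\|_{p_k}\lesssim4^k\alpha_k$.

PROOF. For $p\ge4$ and $\beta\ge1$ define

$$Y_k(p)=\sup_z\ \sup_{|h|\le\varepsilon_k}e^{-\beta t}N_p(\delta_hu;z,t).$$

Until $\beta$ is chosen, constants do not depend on it. Since $\|u(z)\|_p\lesssim\sqrt p$, inequality (3.4) gives $Y_0(p)\lesssim\sqrt p$.

For $V=H$ and for $V=b(u)$ we have $|\delta_hV|\le L|\delta_hu|$. By Minkowski's inequality,

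$$N_p(V-V^k;z,\eta)\le L\sup_{|h|\le\varepsilon_k}N_p(\delta_hu;z,\eta). \tag{4.3}$$

Let $z'=(t',x')$ satisfy $t'\le t$ and $|z-z'|\le2\varepsilon_{k+1}$. Split $V=V^k+(V-V^k)$. Apply Lemma 3.4(iii) to the first part. To the second part apply Lemma 3.1 and (4.3), separately at $z$ and at $z'$. This yields

$$\|D(z,z')\|_p+\|B(z)-B(z')\|_p\lesssim a_k+e^{\beta t}Y_k(p). \tag{4.4}$$

Now take $|h|\le\varepsilon_{k+1}$, so that $|h|^{1/8}\le\varepsilon_k^2$. We have $|\delta_hw|\le L|h|$. Estimate $\delta_hX$ by Theorem 3.3, and then estimate $D_h$ and $\delta_hB$ by (3.4) and (4.4). Since $\int_0^\eta e^{-2\beta r}dr\le\eta\wedge\beta^{-1}$, we obtain

$$N_p(\delta_hu;z,\eta)\lesssim\sqrt\eta\,a_k+(\eta\wedge\beta^{-1})^{1/2}e^{\beta t}Y_k(p)+\sqrt p\,\varepsilon_k^2. \tag{4.5}$$

Take $\eta=t$. We can then fix $\beta$, depending only on $\mu$, $T$ and $L$, so large that

$$Y_{k+1}(p)\le\tfrac1{64}Y_k(p)+C(a_k+\sqrt p\,\varepsilon_k^2).$$

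Because $\sum_j64^j\varepsilon_j^2<\infty$, iteration gives

$$Y_k(p)\lesssim\alpha_k+\sqrt p\,64^{-k}.$$

In particular, $Y_{k-1}(p_k)$ and $Y_k(p_k)$ are both $\lesssim\alpha_k$.

Part (i) now follows from (4.3) and from (4.5) with $k-1$ in place of $k$, since $\sqrt{p_k}\,\varepsilon_{k-1}^2\lesssim16^{-k}$. Part (ii) follows from (4.4) and (3.3). □

**5. Proofs of Theorems 1.1 and 1.2.**

5.1. *Reduction to three dimensions and bounded coefficients.* If $d=2$, replace $\mu$ by $\mu\otimes\delta_0$. The new covariance is the product of $\Gamma$ and Lebesgue measure, so it is nonnegative. Neither $\mathcal H$ nor $\tau$ changes. The three-dimensional $G_r$ projects onto the two-dimensional one, as their Fourier transforms show. Hence $(t,x_1,x_2,x_3)\mapsto u(t,x_1,x_2)$ solves the three-dimensional equation, and we may assume that $d=3$.

For $N\ge1$ let $\sigma_N(v)=\sigma((v\wedge N)\vee(-N))$, and define $b_N$ likewise. Let $u^{(N)}$ be the solution with these coefficients. Put $\Lambda=\{(t,x):t\ge0,\ |x|\le T-t\}$.

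LEMMA 5.1. *The second moments of $u^{(N)}(z)$ are bounded uniformly in $N$ and $z\in[0,T]\times\mathbb R^3$. If $v$ is a continuous version of either $u$ or $u^{(N)}$, then for every $z\in\Lambda$ we have $u(z)=u^{(N)}(z)$ almost surely on the event $\{\sup_\Lambda|v|<N\}$.*

PROOF. By (3.1), $\mathrm E\|V_sG_{z,s}\|_{\mathcal H}^2\lesssim\sup_y\mathrm EV(s,y)^2$, where $y$ ranges over the support of $G_{z,s}$. The coefficients have linear growth uniformly in $N$, so Gronwall's lemma gives the first claim.

Let $\zeta$ be the first time at which $|v|\ge N$ somewhere in $\Lambda$, with $\zeta=\infty$ if there is no such time. In $\Lambda$ before time $\zeta$ we have $\sigma(v)=\sigma_N(v)$, and therefore $|\sigma(u)-\sigma_N(u^{(N)})|\lesssim|u-u^{(N)}|$. The same holds for $b$. For $z\in\Lambda$ the backward cone of $z$ lies in $\Lambda$. Hence the bounded function

$$g(t)=\sup_{|x|\le T-t}\mathrm E\big[|u(t,x)-u^{(N)}(t,x)|^2;\ t<\zeta\big]$$

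satisfies $g(t)\lesssim\int_0^tg(s)\,ds$, and so it vanishes. □

5.2. *Sufficiency of the test.* Assume (1.4), so that $\sum_k4^k\alpha_k<\infty$ by (4.2). Suppose first that (4.1) holds. Let $K=[0,T]\times[-T,T]^3$ and $K_k=K\cap\varepsilon_k\mathbb Z^4$, and put

$$U_k=\max\{|u(z)-u(z')|:z,z'\in K_{k+2},\ |z-z'|\le2\varepsilon_{k+1}\}.$$

The number of pairs is $\lesssim\varepsilon_{k+2}^{-8}\le2^{p_k}$. By Theorem 4.1(ii), $\mathrm EU_k\lesssim4^k\alpha_k$.

Rounding dyadic points down to the successive grids $K_k$, we obtain

$$\mathrm E\sup_{|z-z'|\le2\varepsilon_{n+2}}|u(z)-u(z')|\le3\sum_{k\ge n}\mathrm EU_k\lesssim\sum_{k\ge n}4^k\alpha_k, \tag{5.1}$$

where the supremum is over dyadic points of $K$. So $u$ is almost surely uniformly continuous on these points. By Theorem 4.1(ii) it is also continuous in probability. It therefore has a continuous version on $K$, and this version satisfies (5.1).

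For general coefficients, apply this result to $u^{(N)}/N$. That field solves (1.3) with free wave $w/N$ and coefficients $\sigma_N(N\,\cdot)/N$ and $b_N(N\,\cdot)/N$. These satisfy (4.1) with one $L$ for all $N$. By (5.1) and the moment bound of Lemma 5.1, for every $n$,

$$\frac1N\,\mathrm E\sup_K|u^{(N)}|\lesssim\frac{\#K_{n+2}}N+\sum_{k\ge n}4^k\alpha_k.$$

Letting $N\to\infty$ and then $n\to\infty$, we see that $\mathrm P(\sup_\Lambda|u^{(N)}|<N)\to1$. Choose the least $N$ for which this event occurs. By Lemma 5.1, the corresponding $u^{(N)}$ is a continuous version of $u$ on $\Lambda$. As $T$ is arbitrary, the first assertion of Theorem 1.1 follows.

5.3. *Unboundedness when the test fails.* The remaining assertions follow from a local statement.

PROPOSITION 5.2. *Assume (4.1) and suppose that (1.4) fails. Let $0<\eta_0<t\le T$ and $c_0>0$. Let $O$ and $O'$ be concentric balls of radii $\eta_0$ and $3\eta_0$. Let $A$ be an event on which $H\ge c_0$ almost everywhere in $(t-\eta_0,t)\times O'$. Then, almost surely on $A$, the function $u(t,\cdot)$ is essentially unbounded above and below on $O$. The same holds with $H\le-c_0$ in place of $H\ge c_0$.*

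PROOF. Fix $\eta\in(0,\eta_0)$, an integer $k_0\ge2$ with $\varepsilon_{k_0-1}\le\eta$, and $n>k_0$. At the end we let $n\to\infty$, then $k_0\to\infty$, and then $\eta\to0$. Implicit constants and $c>0$ may depend on $O$ and $c_0$, but not on these three parameters. The letter $C_0$ denotes constants that may also depend on $\eta$ and $k_0$, but not on $n$. We write $G_{x,s}$ for $G_{(t,x),s}$. All time integrals are over $(t-\eta,t)$.

*Step 1: a change of measure.* For $k_0\le k<n$ let $E_k=\{1/\varepsilon_k<|\xi|\le1/\varepsilon_{k+1}\}$, and let $E_n=\{|\xi|>1/\varepsilon_n\}$. Put

$$J(\xi)=\int\frac{\sin^2((t-s)|\xi|)}{|\xi|^2}\,ds,\qquad s_k=\int_{E_k}J\,d\mu.$$

On these sets $J(\xi)\ge\eta/(4|\xi|^2)$. Hence $\sqrt{\eta\,\tau(1/\varepsilon_k)}\le2\sum_{j=k}^n\sqrt{s_j}$ for $k_0\le k\le n$.

Let $I$ be the set of $k\in[k_0,n]$ with $s_k\ge64^{-k}$. For the other indices, $4^k\sqrt{s_k}\le2^{-k}$. Together with (2.1), this gives

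$$\sum_{k\in I}4^k\sqrt{s_k}\ge c\sqrt\eta\,S_n-C_0. \tag{5.2}$$

Define $\lambda(\xi)=4^k/(2\sqrt{s_k})$ on $E_k$ for $k\in I$, and $\lambda=0$ elsewhere. On $E_k$ we have $\lambda(\xi)\le32^k\le|\xi|^{1/2}$. Set $\ell_{x,s}=\lambda\hat G_{x,s}\in\mathcal H$ and

$$Z_x=\exp\Big(\int\langle\ell_{x,s},dW_s\rangle-\frac12\int\|\ell_{x,s}\|_{\mathcal H}^2\,ds\Big),\qquad M=\frac1{|O|}\int_OZ_x\,dx.$$

Let $\mathrm Q$ be the probability measure $Z_x\,d\mathrm P\,dx/|O|$ on $\Omega\times O$. Its marginal on $\Omega$ has density $M$. We show that $M$ is close to one.

We have $\mathrm EZ_xZ_{x'}=\exp\sum_{k\in I}\rho_k(x-x')$, where

$$\rho_k(v)=\int_{E_k}e^{i\xi\cdot v}\lambda^2J\,d\mu,\qquad|\rho_k|\le16^k/4.$$

Since $J\le T\varepsilon_k^2$ on $E_k$, property (c) gives

$$\int\rho_k(v)^2e^{-|v|^2/2}dv\lesssim32^{4k}\iint_{E_k\times E_k}e^{-|\xi-\xi'|^2/2}J(\xi)J(\xi')\,\mu(d\xi)\mu(d\xi')\lesssim32^{4k}\varepsilon_k^2.$$

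By Chebyshev's inequality, the proportion of pairs in $O\times O$ with $|\rho_k(x-x')|>2^{-k}$ is $\lesssim\varepsilon_k$. If $k$ is the largest such index for a given pair, then $\sum_j\rho_j(x-x')\le16^k/3+2^{1-k_0}$. If there is no such index, the sum is at most $2^{1-k_0}$. As $\log2>2/3$, it follows that

$$\mathrm EM^2\le\exp(2^{1-k_0})\Big(1+C\sum_{k\ge k_0}e^{-16^k/3}\Big).$$

Since $\mathrm EM=1$, we conclude that $\|M\|_2\lesssim1$ and that

$$\sup_n\|M-1\|_2\to0\qquad\text{as }k_0\to\infty. \tag{5.3}$$

*Step 2: smoothing the coefficient at each scale.* Let $\tilde X(x)=\int\langle H_sG_{x,s},dW_s\rangle$. Let $g_j$ be the Gaussian probability measure with Fourier transform $\exp(-\varepsilon_j^2|\xi|^2)$. Put $\kappa_j=g_{j+1}-g_j$ for $k_0\le j<n$, and let $\kappa_n$ be the unit mass at the origin minus $g_n$. Then

$$0\le\hat\kappa_j(\xi)\le(\varepsilon_j|\xi|)^{1/2},\qquad\sum_{j=k_0}^n\hat\kappa_j=1-\hat g_{k_0}. \tag{5.4}$$

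Define $\Phi^j_{x,s}=\kappa_j*(H_s^{j-1}G_{x,s})$ and $\Phi_{x,s}=\sum_{j=k_0}^n\Phi^j_{x,s}$. We have

$$\tilde X(x)=g_{k_0}*\tilde X(x)+\int\langle\Phi_{x,s},dW_s\rangle+\sum_{j=k_0}^ne_j(x), \tag{5.5}$$

where $e_j(x)=\kappa_j*\tilde X(x)-\int\langle\Phi^j_{x,s},dW_s\rangle$. By the stochastic Fubini theorem, $e_j(x)$ is the stochastic integral of

$$\int\big[(H_s-H_s^{j-1})+(H_s^{j-1}-H_s^{j-1}(\cdot-v))\big]G_{x+v,s}\,\kappa_j(dv).$$

We bound the first difference by Lemma 3.1 and Theorem 4.1(i). The second difference is $O(|v|/\varepsilon_{j-1})$, and $\int|v|\,|\kappa_j|(dv)\lesssim\varepsilon_j$. So (3.3) gives

$$\|e_j(x)\|_{p_{j-1}}\lesssim R_j:=a(1/\eta)\sqrt\eta\;4^j\alpha_j+4^{-j}. \tag{5.6}$$

We claim that $\mathrm E_{\mathrm Q}|e_j(x)|\lesssim R_j$. For $j=n$, apply Hölder's inequality with $p=p_{n-1}$. It gives the claim because

$$\|Z_x\|_{p/(p-1)}=\exp\bigg(\frac{\sum_k\rho_k(0)}{2(p-1)}\bigg)\le2.$$

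For $j<n$, the integrand of $e_j(x)$ is a Lipschitz function of $x$ with values in $\mathcal H$, with constant $\lesssim\varepsilon_{j+1}^{-2}$. For $\kappa_j*\tilde X$ this follows from (a) and $\|\nabla\kappa_j\|_{L^1}\lesssim\varepsilon_{j+1}^{-1}$. For $\Phi^j$ it follows from Lemma 3.4(ii), the bound $\hat\kappa_j\le\hat g_{j+1}$ and the growth bound for $\mu$.

Cover $O$ by $\lesssim\varepsilon_{j+2}^{-3}=8^{p_{j-1}}$ cubes of side $\varepsilon_{j+2}$. By (3.3) and Kolmogorov's dyadic chaining, $e_j$ has a continuous version whose oscillation on each cube has $L^{p_{j-1}}$ norm $\lesssim4^j\varepsilon_{j+1}^{14}\lesssim4^{-j}$. With (5.6), this shows that $\|\sup_O|e_j|\|_{p_{j-1}}\lesssim R_j$. Therefore

$$\mathrm E_{\mathrm Q}|e_j(x)|\le\|M\|_2\,\Big\|\sup_O|e_j|\Big\|_2\lesssim R_j.$$

This proves the claim. By (4.2),

$$\mathrm E_{\mathrm Q}\sum_j|e_j(x)|\lesssim a(1/\eta)\sqrt\eta\,S_n+1. \tag{5.7}$$

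*Step 3: the drift under $\mathrm Q$.* Let $r=t-s$ and $\omega=\xi/|\xi|$. By (5.4),

$$\sum_j\hat\kappa_j(\xi)\,\varepsilon_{j-1}^{-4}|\xi|^{-2}\le|\xi|^{-3/2}\sum_j\varepsilon_{j-1}^4\lesssim|\xi|^{-3/2}.$$

Thus Lemma 3.4(i) shows that $|\hat\Phi_{x,s}(\xi)|\lesssim1/|\xi|$ for $|\xi|\ge1$. As $\hat\Phi_{x,s}$ is also bounded, $\|\Phi_{x,s}\|_{\mathcal H}\lesssim1$. Taking real parts in the same lemma, we get

$$\operatorname{Re}\big[e^{i\xi\cdot x}\hat\Phi_{x,s}(\xi)\big]=\frac{\sin(r|\xi|)}{|\xi|}\sum_j\hat\kappa_j(\xi)\,\frac{H_s^{j-1}(x-r\omega)+H_s^{j-1}(x+r\omega)}2+O(|\xi|^{-3/2}).$$

On $A$, for $x\in O$ and almost every $s$, all values of $H_s^{j-1}$ in this formula are at least $c_0$. Where $\lambda\ne0$ we have $\sum_j\hat\kappa_j\ge1/2$. Also, $\int\lambda|\xi|^{-5/2}d\mu\le\tau(1)$. Using (5.2), we find that on $A$, for all $x\in O$,

$$\Theta(x):=\int\langle\Phi_{x,s},\ell_{x,s}\rangle\,ds\ge\frac{c_0}2\int\lambda J\,d\mu-C\ge c\sqrt\eta\,S_n-C_0. \tag{5.8}$$

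*Step 4: conclusion.* We compare $u(t,x)$ with $\Theta(x)$ under $\mathrm Q$. The terms $w$ and $B$ are bounded. The variable $X(t,x)-\tilde X(x)$ is determined at time $t-\eta$, so it is independent of $Z_x$ under $\mathrm P$. Its second moment under $\mathrm Q$ is therefore $\lesssim1$.

By Girsanov's theorem and the bound on $\|\Phi_{x,s}\|_{\mathcal H}$, the second moment of $\int\langle\Phi_{x,s},dW_s\rangle-\Theta(x)$ under $\mathrm Q$ is also $\lesssim1$. Finally, $\|\tilde X(y)\|_2\lesssim1$ for all $y$, which gives $\|\sup_O|g_{k_0}*\tilde X|\|_2\le C_0$. Hence the first term on the right of (5.5) has absolute $\mathrm Q$-mean at most $C_0$. Combining these bounds with (5.7), we obtain

$$\mathrm E_{\mathrm Q}|u(t,x)-\Theta(x)|\le Ca(1/\eta)\sqrt\eta\,S_n+C_0. \tag{5.9}$$

For $R>0$ let $A_R=A\cap\{\operatorname{ess\,sup}_Ou(t,\cdot)\le R\}$. On $A_R\times O$ we have $u(t,x)\le R$, $\mathrm Q$-almost surely. Since (1.4) fails, $S_n\to\infty$. So (5.8), (5.9) and Markov's inequality give

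$$\limsup_{n\to\infty}\mathrm Q(A_R\times O)\lesssim a(1/\eta).$$

Moreover, $\mathrm P(A_R)\le\mathrm Q(A_R\times O)+\|M-1\|_2$. By (5.3), letting $k_0\to\infty$ yields $\mathrm P(A_R)\lesssim a(1/\eta)$. Letting $\eta\to0$, we get $\mathrm P(A_R)=0$.

This proves unboundedness above. Replacing $\ell$ by $-\ell$ changes the sign of $\Theta$ and preserves all the other estimates, which proves unboundedness below. If $H\le-c_0$, the roles of the two shifts are interchanged. □

5.4. *Completion of the proofs.* In Theorem 1.2 the function $\sigma$ has constant sign. Apply Proposition 5.2 with $A=\Omega$ to all balls with rational center and rational radius less than $t$. The theorem follows.

It remains to prove necessity in Theorem 1.1. Suppose that the noise is active, that $u$ is continuous, and that (1.4) fails. By continuity and countable additivity, we can choose integers $T,N$, a number $c_0>0$ and a cylinder $(t-\eta_0,t]\times O'\subset\Lambda$ as in Proposition 5.2 such that, for one choice of sign, the event

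$$A=\Big\{\sup_\Lambda|u|<N\ \text{ and }\ \pm\sigma(u)\ge c_0\text{ on the cylinder}\Big\}$$

has positive probability.

By Lemma 5.1 and Fubini's theorem, almost surely on $A$ we have $u^{(N)}=u$ almost everywhere in the cylinder, and also almost everywhere in $\{t\}\times O$. Proposition 5.2, applied to $u^{(N)}$, then shows that $u(t,\cdot)$ is unbounded on $O$, almost surely on $A$. This contradicts $\sup_\Lambda|u|<N$, so (1.4) must hold. □
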